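# First-order behavior and chiral ordering of frustrated XY antiferromagnets: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation inequalities give exact results on the ordering of frustrated XY antiferromagnets in three dimensions. For unit spins on stacked rigid triangles, whose mean-field theory is tricritical, any nearest-neighbor exchange makes the nonlinear susceptibility strictly positive. An exponentially decaying exchange tail of large range then produces a first-order transition at which spin and chiral order jump together. For the lattice Landau-Ginzburg-Wilson Hamiltonian, at all couplings, spin order implies chiral order and the two helicities repel. This repulsion is incompatible with the scaling forms of a mean-field tricritical point.

---

The $120^\circ$ structure of the XY stacked triangular antiferromagnet (STAF) breaks both a rotation symmetry and a two-fold chiral symmetry. Its order parameter is a complex two-component vector $\mathbf S$. On a lattice, the associated Landau-Ginzburg-Wilson (LGW) Hamiltonian is

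$$
\mathcal H=\sum_{\langle xy\rangle}|\mathbf S_x-\mathbf S_y|^2+\sum_x\left[r\rho_x+U_1\rho_x^2+U_2|\mathbf S_x\cdot\mathbf S_x|^2\right], \tag{1}
$$

with $\rho=\mathbf S\cdot\mathbf S^*$, $U_1>0$ and $U_2\ge0$. Here $r$ plays the role of temperature. Two questions have long been asked of these systems: what is the order of the transition, and do spin and chirality order together?

Plumer, Mailhot and Caillé [1] addressed both by Monte-Carlo (MC) simulation. Their exponents $\beta=0.24(2)$, $\gamma=1.03(4)$ and $\nu=0.50(1)$ favored the tricritical scenario of Azaria *et al.* [2] over Kawamura's chiral universality class [3]. They found the two ordering temperatures equal within error, with the chirality apparently decoupled from the spins.

Later work points to a first-order transition. It has been seen in simulations of rigid triangles [4] and of the STAF itself [5]. It is predicted by six-loop and functional renormalization-group (RG) calculations [6] and favored, under spectral assumptions, by the conformal bootstrap [7]. A continuous transition has nevertheless been reported in simulations of (1) [8]. All of this evidence is numerical or approximate. The published proofs of first-order transitions in vector models known to us need a strongly nonlinear exchange [9], or a mean-field theory that is already first order [10].

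This Letter gives exact results on both questions. Theorem 1 fixes the order in which the two transitions of (1) can occur, at every coupling; a related ordering has been argued for in two dimensions from domain walls [11]. A corollary excludes tricritical scaling for (1). Theorems 2 and 3 establish a first-order transition for unit spins with bilinear exchange. They require no expansion in the nearest-neighbor coupling.

We use a periodic cubic lattice of $V=L^3$ sites with $L$ even, and three classical inequalities.

* *Griffiths* [12]. For Ising spins with $-\mathcal H=\sum J_X\sigma_X$ and $J_X\ge0$, the products $\sigma_X$ have nonnegative means and covariances.
* *Ginibre* [13]. The same holds for Ising spins and angles, with $\sigma_X$ replaced by $\sigma_X\cos(\sum_x n_x\theta_x)$ for integers $n_x$. For two such functions $F$ and $G$, his proof shows that $Z^2\,\mathrm{Cov}(F,G)$ is a power series in the couplings with nonnegative coefficients.
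* *FKG* [14]. If the logarithm of a density has nonnegative mixed second derivatives, then increasing functions have nonnegative covariance.

Write $\mathbf S=(A,iB)$, and define the amplitudes of the two helicities by $\phi=(A+B)/\sqrt2$ and $\psi=(A-B)/\sqrt2$. The chirality $\kappa$ and the quartic term are then

$$
\kappa=|\phi|^2-|\psi|^2=2\,\mathrm{Re}(AB^*),\qquad |\mathbf S\cdot\mathbf S|^2=4|\phi|^2|\psi|^2=\rho^2-\kappa^2 .
$$

The phases of $\phi$ and $\psi$ can be rotated separately. Put $\Phi=\sum_x\phi_x$ and $\Psi=\sum_x\psi_x$. A prime denotes a real part and a double prime an imaginary part.

Let $Z(g,h,k)$ be the partition function after subtracting $\sum_x[g\kappa_x+\mathrm{Re}(h_x^*\phi_x+k_x^*\psi_x)]$ from $\mathcal H$. For uniform sources the limit $p=\lim V^{-1}\ln Z$ exists [15] and is convex. The spontaneous spin order $M$ and chirality $\kappa_s$ are its right derivatives at the origin in $h$ and in $g$.

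**Lemma.** *(a) For real, site-dependent $h$ and $k$,*

$$
Z(0,h,ik)\le Z\big(0,\sqrt{h^2+k^2},0\big).
$$

*(b) For $h=k=0$ and any $g$, both $\mathrm{Cov}(|\phi_x|^2,|\psi_y|^2)$ and $\mathrm{Cov}(|\Phi|^2,|\Psi|^2)$ are nonpositive.*

*Proof.* (a) The source term is $\mathrm{Re}[(h-ik)A+(h+ik)B]/\sqrt2$. The rest of the Boltzmann weight is a positive function of the $\rho_x$ times

$$
\exp\Big[2\sum_{\langle xy\rangle}\mathrm{Re}(A_xA_y^*+B_xB_y^*)+U_2\sum_x(A_xB_x^*+A_x^*B_x)^2\Big].
$$

Expand this factor and the source factor. The series converges absolutely because $U_1>0$. Every monomial in $A,A^*,B,B^*$ has a nonnegative integral, so $Z$ is a power series in the quantities $h_x\pm ik_x$ with nonnegative coefficients. Replacing them by their moduli gives the bound.

(b) Given $u_x=|\phi_x|$ and $v_x=|\psi_x|$, the phases form two independent XY ferromagnets, with couplings $2u_xu_y$ and $2v_xv_y$. By Ginibre's inequality, the logarithms of their partition functions have nonnegative mixed derivatives in $u$ and in $v$. The only term linking $u$ to $v$ is the repulsion $(2U_1+4U_2)u_x^2v_x^2$. The law of $(u,-v)$ therefore satisfies the FKG condition, which gives the first claim. By Ginibre's inequality again, the conditional mean of $|\Phi|^2$ increases with $u$, and that of $|\Psi|^2$ increases with $v$. This gives the second. ∎

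Inequalities of type (b) are known for isotropic four-component spins [16]. Part (a) says that a helical field lowers the free energy at least as much as any other field of equal strength. In particular, spin order in any direction implies $M>0$.

**Theorem 1.** *Let $r$ be arbitrary, $U_1>0$ and $U_2\ge0$. If $M>0$, then $\kappa_s>0$. Moreover, the jump of $\langle\rho\rangle$ at $r$ is at most $2\kappa_s$.*

Thus neither spin order nor latent heat can appear on cooling before chiral order does.

*Proof.* Work with $g=k=0$ and $0<h\le1$, letting $L\to\infty$ and then $h\downarrow0$. Convexity gives $\liminf\langle\phi'_x\rangle\ge M$. Jensen's inequality bounds $\frac12U_1\langle\rho_x^2\rangle$ by $V^{-1}\ln[Z_{U_1/2}/Z_{U_1}]$, so $\langle\rho_x^2\rangle\le C$ uniformly in $L$ and $h$.

We first show that $\psi$ is not ordered in this state. Tile the lattice with cubes $Q$ of side $\ell$, and let a subscript $Q$ denote the average over a cube. For $t,\epsilon>0$, add $t$ to $h$ and apply the field $k=\pm i\epsilon t$, with one sign for each cube. Summing over the $2^{V/\ell^3}$ choices of signs, Jensen's inequality and part (a) give

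$$
t\langle\phi'_Q\rangle+\epsilon t\langle|\psi''_Q|\rangle\le\frac{\ln2}{\ell^3}+\frac1V\ln\frac{Z\big(0,\sqrt{(h+t)^2+\epsilon^2t^2},0\big)}{Z(0,h,0)} .
$$

Choose $t$ so small that

$$
p(0,t\sqrt{1+\epsilon^2},0)-p(0,0,0)\le t\,(M+\tfrac12M\epsilon^2+\epsilon^2),
$$

and then $\ell$ so large that $\ell^{-3}\ln2\le t\epsilon^2$. It follows that $\limsup\langle|\psi''_Q|\rangle\le(M/2+2)\epsilon$.

By phase symmetry the same bound holds for $\psi'_Q$. Hölder's inequality gives $\langle\psi_Q'^2\rangle\le C^{1/3}\langle|\psi'_Q|\rangle^{2/3}$. Fix $\epsilon$ and $\ell$ so that this is eventually below $M^2/4$. Since $2A'_QB'_Q=\phi_Q'^2-\psi_Q'^2$, for small $h$ and large $L$ there are sites $x,y\in Q$ with

$$
\langle A'_xB'_y\rangle\ge M^2/4 . \tag{2}
$$

It remains to bring the two sites together. Condition on the absolute values of $A',A'',B',B''$ at all sites. Their signs form a ferromagnetic Ising system: the field is positive, and the only sign-dependent part of $U_2\kappa^2$ is $8U_2A'B'A''B''$. Let $a$ and $b$ be the signs of $A'$ and $B'$. Griffiths' inequalities give, conditionally, $\langle A''_xB''_x\rangle\ge0$ and

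$$
\langle a_xb_x\rangle\ge\langle a_xb_y\rangle\langle b_yb_x\rangle\ge\langle a_xb_y\rangle\prod_{\langle zz'\rangle}\tanh\big(2|B'_zB'_{z'}|\big)\ge0 .
$$

The product runs along a path in $Q$ from $y$ to $x$ with at most $3\ell$ bonds.

Let $E$ be the event that all $|A'_z|$ and $|B'_z|$ in $Q$ lie in $[\delta,1/\delta]$. Its probability tends to one as $\delta\to0$, uniformly in $L$ and $h$. Indeed, large values are controlled by the moment bound, and each component has a bounded conditional density when the variables coupled to it are bounded. By Schwarz's inequality we can fix $\delta$ so that $E$ carries at least $M^2/8$ of (2). On $E$ we have $|B'_x|\ge\delta^2|B'_y|$, and hence

$$
\langle\kappa_x\rangle\ge2\langle A'_xB'_x\rangle\ge\tfrac14M^2\delta^2\tanh^{3\ell}(2\delta^2)\equiv c>0 .
$$

Convexity gives $p(g,h,0)\ge p(0,h,0)+cg$. Letting $h\downarrow0$ yields $\kappa_s\ge c$.

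For the last statement, note that $|\phi|^2$ and $|\psi|^2$ have coefficients $r-g$ and $r+g$. By part (b), the mixed derivative of $\ln Z$ in these two coefficients is nonpositive. Since $p$ is even in $g$, this gives

$$
p_{r-\delta}(0,0,0)+p_{r+\delta}(0,0,0)\le2p_r(\delta,0,0).
$$

Subtract $2p_r(0,0,0)$, divide by $\delta$, and let $\delta\downarrow0$. ∎

We turn to the tricritical scenario. In three dimensions it is described by the Gaussian fixed point, with both quartic scaling fields tuned to zero [17]. The leading interaction is a marginal term $\lambda P$, where $\lambda\sim1/\ln\xi>0$ and $\xi$ is the correlation length. By symmetry,

$$
P=c_1(X^3+Y^3)+c_2XY(X+Y),\qquad X=|\phi|^2,\quad Y=|\psi|^2,
$$

and stability requires $P>0$ away from the origin. This theory makes two predictions.

**(T1)** The critical isotherm has the Landau form. As $t\downarrow0$, for some $C(t)>0$,

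$$
p(0,th,tk)-p(0,0,0)=C(t)\Big[\max_{\phi,\psi}\{\mathrm{Re}(h^*\phi+k^*\psi)-P\}+o(1)\Big].
$$

**(T2)** In the paramagnetic phase, define the renormalized coupling between the helicities by $w_R=-\lim\mathrm{Cov}(|\Phi|^2,|\Psi|^2)/(V\chi^4)$, where $\chi=\langle|\Phi|^2\rangle/V$. Then, as $\xi\to\infty$,

$$
w_R=-\frac{\lambda}{\xi}\Big[\frac{2c_2}{\pi}+o(1)\Big].
$$

Prediction (T2) is the one-loop result. Contracting one pair of fields in $X^2$ gives $4GX$, so $P$ generates the term $8c_2G\,XY$. The massless part of the loop is cancelled by the tricritical tuning, which leaves

$$
G=\int\frac{d^3q}{(2\pi)^3}\Big[\frac1{q^2+\xi^{-2}}-\frac1{q^2}\Big]=-\frac1{4\pi\xi}.
$$

Higher loops carry more powers of $\lambda$. Irrelevant operators and the analytic temperature dependence of the couplings contribute at order $\xi^{-2}$, up to logarithms. We take (T1) and (T2) as the meaning of mean-field tricriticality. That identification is standard RG theory; the next statement is exact.

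**Corollary.** *There is no point with $U_1>0$ and $U_2\ge0$ at which (1) satisfies both (T1) and (T2).*

*Proof.* For a unit field $\mathbf n=(h,k)$, the maximum in (T1) is a constant times $\max_{\mathbf e}(\mathbf n\cdot\mathbf e)^{6/5}P(\mathbf e)^{-1/5}$, taken over unit vectors with $\mathbf n\cdot\mathbf e\ge0$. This is largest precisely when $\mathbf n$ minimizes $P$ on the unit sphere. By part (a) of the Lemma, the helical direction $Y=0$ is such a minimizer. On the sphere $P=c_1+(c_2-3c_1)XY$, so $c_2\ge3c_1>0$. Then (T2) gives $w_R<0$ for large $\xi$, contradicting part (b). ∎

Fine tuning of $U_1$ and $U_2$ therefore cannot produce the scenario. Nothing was assumed about the chiral exponents, so the version with decoupled chirality [1] is excluded as well. Non-Gaussian fixed points are not excluded by this argument.

For unit spins the order of the transition can be determined. Place at each site a triangle of XY spins $s_x^0,s_x^1,s_x^2$, with

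$$
\mathcal H=J_0\sum_x|s_x^0+s_x^1+s_x^2|^2-\frac13\sum_{\{x,y\}}K_{xy}\sum_\alpha s_x^\alpha\cdot s_y^\alpha . \tag{3}
$$

The first term is the antiferromagnetic exchange within a triangle. The second couples equal sublattices ferromagnetically, as the axial exchange of Ref. [1] does. The couplings $K_{xy}\ge0$ are translation invariant and include the factor $1/T$.

For $J_0=\infty$ the triangles are rigid, and $s_x^\alpha$ has angle $\theta_x+2\pi\alpha\sigma_x/3$ with $\sigma_x=\pm1$. Put $\phi=\frac12(1+\sigma)e^{i\theta}$ and $\psi=\frac12(1-\sigma)e^{i\theta}$, so that $|\mathbf S|=1$ and $\kappa=\sigma$. Then

$$
-\mathcal H=\sum_{\{x,y\}}K_{xy}\,\mathrm{Re}(\mathbf S_x\cdot\mathbf S_y^*)=\frac12\sum_{\{x,y\}}K_{xy}(1+\sigma_x\sigma_y)\cos(\theta_x-\theta_y). \tag{4}
$$

With nearest-neighbor couplings this is the Stiefel model simulated in Ref. [4]. Part (a) of the Lemma holds for it by the same expansion.

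A single triangle in a helical field has

$$
\ln Z=\ln\tfrac12[1+I_0(h)]=h^2/8-h^6/9216+\cdots .
$$

The quartic term vanishes, so the mean-field transition is exactly tricritical, as Zumbach observed (see Ref. [3]). Fluctuations remove this degeneracy with a definite sign.

**Theorem 2.** *In model (4), let $K>0$ be any one of the couplings and let $K_{\rm tot}=\sum_yK_{xy}$. At zero field,*

$$
\langle|\Phi|^4\rangle-2\langle|\Phi|^2\rangle^2\ge\frac{V}{64}K^2e^{-4K_{\rm tot}} . \tag{5}
$$

For the unfrustrated XY ferromagnet the left side is nonpositive [16].

*Proof.* Averaging over the relative phase of $\Phi$ and $\Psi$, and using the symmetry between them, gives

$$
\mathrm{Cov}\big(|\Phi+\Psi|^2,|\Phi-\Psi|^2\big)=2\big[\langle|\Phi|^4\rangle-2\langle|\Phi|^2\rangle^2\big].
$$

Since $\phi+\psi=e^{i\theta}$ and $\phi-\psi=\sigma e^{i\theta}$, the left side equals

$$
\sum_{x,y,z,z'}\mathrm{Cov}\big(\cos(\theta_x-\theta_y),\ \sigma_z\sigma_{z'}\cos(\theta_z-\theta_{z'})\big).
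$$

Every term is nonnegative by Ginibre's inequality. Keep the $V$ terms in which $(z,z')=(x,y)$ is a translate of the bond with coupling $K$.

Normalize the single-site measures. In the series for $Z^2\,\mathrm{Cov}$, discard all terms containing another coupling at $x$ or $y$. What remains is $Z_{\rm rest}^2$ times the series for an isolated bond, where $Z_{\rm rest}$ is the partition function of the other sites. For the isolated bond that series is

$$
\frac{1+I_0(K)}2\cdot\frac{I_0(K)+I_2(K)-1}4-\frac{I_1(K)^2}4=\frac{K^2}{32}+\cdots,
$$

and its higher coefficients are nonnegative. Finally, $Z\le e^{2K_{\rm tot}}Z_{\rm rest}$. ∎

Now take nearest-neighbor couplings $K_\parallel>0$ along the stacking axis and $K_\perp\ge0$ in the planes. Call this model *paramagnetic* if, for all large $L$, its partition function has no zeros in a fixed complex neighborhood of $g=h=0$. This is the usual Lee-Yang meaning of the term. It holds at high temperature by the cluster expansion. When $K_\perp=0$ it holds for every $K_\parallel$, because the transfer operator has a simple leading eigenvalue.

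In the paramagnetic region $V^{-1}\ln Z$ converges together with its derivatives. The fourth cumulant of $\Phi'$ is $3/8$ of the left side of (5). Hence

$$
f(h)\equiv p(0,h,0)-p(0,0,0)=\tfrac12\chi_0h^2+uh^4+O(h^6),\qquad u>0. \tag{6}
$$

Add to the couplings a tail $JD_{xy}$, where $D_{xy}\propto e^{-|x-y|_1/R}$ is periodized and $\sum_yD_{xy}=1$. A bar denotes an average over the lattice.

**Theorem 3.** *Suppose that the nearest-neighbor model is paramagnetic. There is a $c>0$ such that, for every $\epsilon>0$ and all sufficiently large $R$, model (4) has a first-order transition with nonzero latent heat at some $J_t<1/\chi_0$. As $L\to\infty$, both $\langle|\bar{\mathbf S}|^2\rangle$ and $\langle\bar\kappa^2\rangle$ are at most $\epsilon$ for $J<J_t$ and at least $c$ for $J>J_t$.*

*Proof.* We use an infrared bound to create a forbidden gap, following the idea of Ref. [10]. The tail contributes $JVW/2$ to $-\mathcal H$, where

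$$
W=|\bar{\mathbf S}|^2+\Delta,\qquad\Delta=V^{-2}\sum_{\mathbf q\ne0}\hat D(\mathbf q)|\hat{\mathbf S}(\mathbf q)|^2 .
$$

Here $\hat{\mathbf S}(\mathbf q)=\sum_xe^{i\mathbf q\cdot x}\mathbf S_x$ and

$$
\hat D(\mathbf q)=\prod_{j=1}^3\big[1+R_1^2(2-2\cos q_j)\big]^{-1},\qquad R_1^{-1}=2\sinh(1/2R).
$$

Thus $0\le\Delta\le W\le1$.

The nearest-neighbor and exponential couplings are reflection positive [10,18]. The infrared bound [18] therefore gives $\langle|\hat{\mathbf S}(\mathbf q)|^2\rangle\le4V/[J(1-\hat D(\mathbf q))]$ for $\mathbf q\ne0$. Since $\hat D/(1-\hat D)\le[R_1^2\sum_j(2-2\cos q_j)]^{-1}$, in three dimensions

$$
\langle\Delta\rangle\le C/(JR^2). \tag{7}
$$

Let a subscript $0$ refer to $J=0$, and put $\Pi(J)=\lim V^{-1}\ln\langle e^{JVW/2}\rangle_0$. This function is convex and vanishes at $J=0$. Except at countably many $J$, the nondecreasing function $e(J)=2\Pi'(J)$ exists and $W\to e(J)$ in probability. We consider only such $J$ for now.

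From $JW/2\ge h\bar\phi'-h^2/2J$ we get $\Pi(J)\ge f(h)-h^2/2J$. By (6), there are $J_2<1/\chi_0$ and $h_2>0$ with

$$
\Pi(J_2)\ge f(h_2)-h_2^2/2J_2\equiv\pi_2>0 .
$$

Because $J_2\chi_0<1$, there is also an $m_*>0$ with $m_*^2<2\pi_2/J_2$ such that

$$
\delta(m)\equiv\tfrac12J_2m^2-f(J_2m)>0\qquad(0<m\le m_*).
$$

By part (a) of the Lemma, $f(h)$ bounds the response to a field of strength $h$ in any direction. Chebyshev's inequality with $h=J_2m$, applied to a fine finite set of directions, gives

$$
\mathrm{Prob}_0(|\bar{\mathbf S}|\ge m)\le e^{-V[J_2m^2/2+\delta(m)]+o(V)} .
$$

Since $W\ge0$, the tail can only increase $Z$. Consequently, for $0<m\le m_*$,

$$
\mathrm{Prob}_J(|\bar{\mathbf S}|\ge m,\ W\le w)\le e^{V[Jw/2-J_2m^2/2-\delta(m)]+o(V)} . \tag{8}
$$

We may assume $\epsilon<m_*^2/2$. Let $\delta_0>0$ be the minimum of $\delta(m)$ on $\epsilon/2\le m^2\le m_*^2$, and set

$$
\eta=\min(\epsilon/4,\ \delta_0/2J_2),\qquad J_1=J_2m_*^2/4 .
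$$

By (7), take $R$ so large that $\langle\Delta\rangle\le\eta/2$ for $J\ge J_1$. For $J_1\le J\le J_2$, with probability at least $\frac12-o(1)$,

$$
|\bar{\mathbf S}|^2\ge e-2\eta\quad\text{and}\quad W\le e+\eta . \tag{9}
$$

Three facts follow.

1. The value $e(J)$ cannot lie in $[\epsilon,m_*^2]$. Otherwise take $m^2=e-2\eta$ and $w=e+\eta$ in (8). The bracket in the exponent is at most $\frac32J_2\eta-\delta_0<0$, contradicting (9).
2. For $J_1\le J<2J_1$ we cannot have $e(J)>m_*^2$. Otherwise (8), with $m^2=m_*^2/2$ and $w=1$, again contradicts (9).
3. For $J$ close to $J_2$, convexity gives $e(J)\ge2\Pi(J)/J>m_*^2$.

Hence $e$ jumps across $[\epsilon,m_*^2]$ at some $J_t\in[2J_1,J_2)$. By (7), $\langle|\bar{\mathbf S}|^2\rangle$ jumps there from below $\epsilon$ to above $m_*^2/2$.

By Ginibre's inequality, both order parameters and every bond correlation are nondecreasing in $J$. Bounds obtained near $J_t$ therefore extend to all $J$ on the same side. Also, the nearest-neighbor energy cannot offset the jump in the tail energy. The two limiting states at $J_t$ thus have different energies, which is the latent heat.

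Consider next the chirality. At $J=0$ the function $p$ is even and analytic in $g$. So for each $\tau>0$ there is an $I(\tau)>0$ with $\mathrm{Prob}_0(|\bar\kappa|\ge\tau)\le e^{-VI(\tau)+o(V)}$. Below $J_t$ we have $W\le2\epsilon$ with probability tending to one. As in (8), it follows that $|\bar\kappa|<\tau$ with probability tending to one, provided $J_2\epsilon<I(\tau)$. Since $\epsilon$ may be decreased at will, this proves the upper bound.

For the lower bound, condition on all $|\cos\theta_x|$. Let $a_x$ and $d_x$ be the signs of $\cos\theta_x$ and $\sin\theta_x$, and put $b_x=\sigma_xa_x$. Then (4) is a ferromagnet in $a,b,d$ that is symmetric under $a\leftrightarrow b$. Griffiths' inequality gives, conditionally,

$$
\langle\sigma_x\sigma_y\rangle=\langle a_xa_yb_xb_y\rangle\ge\langle a_xa_y\rangle^2 .
$$

Without conditioning, phase symmetry and Griffiths' first inequality give

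$$
\langle\mathrm{Re}\,\mathbf S_x\cdot\mathbf S_y^*\rangle=2\langle\cos\theta_x\cos\theta_y\rangle\le2\langle a_xa_y\rangle .
$$

Jensen's inequality now yields $\langle\bar\kappa^2\rangle\ge\frac14\langle|\bar{\mathbf S}|^2\rangle^2$, which is at least $m_*^4/16$ above $J_t$. ∎

The jump in $e$ survives when $J_0$ in (3) is large but finite. Its proof used only the unit length of the spins, reflection positivity, and strict inequalities for $f$ on a compact set of fields. At finite $J_0$, define $f$ as the maximum over field directions; it converges to its rigid value uniformly on compact sets as $J_0\to\infty$. To see this, map each triangle to the nearest rigid one. The displacement tends to zero in probability, its law is independent of the image by symmetry, and the remaining energy is Lipschitz in the spins.

The bound $J_t<1/\chi_0$ also says something about the nearest-neighbor model. If its paramagnetic region ended at a continuous spin transition, $\chi_0$ would diverge there and the required tail would vanish in strength. Such a transition would be a limit of first-order ones.

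These results have definite limits. The uniform nearest-neighbor STAF is not covered; it is related to (1) and (3) only through universality. The order of the transition of (1), and of (4) without a tail, is not proved. Theorem 1 allows chirality to order strictly first. Theorem 3 shows that the order parameters below $J_t$ are arbitrarily small, but not that they vanish identically.

In conclusion, the tricritical scaling proposed in Ref. [1] is incompatible with exact inequalities for the LGW Hamiltonian, and spin order in that model never precedes chiral order. For rigid triangles, tricriticality holds in mean-field theory but is removed by any nearest-neighbor exchange. With an exponentially decaying tail of large range, the transition is rigorously first order, and the spin and chiral orders jump at the same point.
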